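\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\numberwithin{equation}{section}

\newcommand{\FFF}{\mathbb F}
\newcommand{\ZZZ}{\mathbb Z}
\newcommand{\DD}{{\bf D}}

\begin{document}

\title{An Elementary Count of Orthogonal Dual Hyperovals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dempwolff and Kantor deduced from the isomorphism theory of certain
semifield planes that the number of orthogonal dual hyperovals in
$V^+(2n,2)$ has no bound polynomial in $2^n$. We give a short proof of
their lower bound that uses only linear algebra over finite fields.
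It also gains a factor $n$.
\end{abstract}

\section{Introduction}

A \emph{dual hyperoval} (DHO) of rank $n>2$ over $\FFF_2$ consists of
$2^n$ subspaces of dimension $n$ that span an $\FFF_2$-space $V$, such
that any two meet in a $1$-space and no three share a nonzero vector.
It is \emph{orthogonal} if $V$ is an orthogonal space $V^+(2n,2)$ in
which all of these subspaces are totally singular. Two DHOs in $V$ are
\emph{equivalent} if some element of ${\rm GL}(V)$ carries one to the
other. See \cite{Yo} for background.

For odd $n$, Dempwolff and Kantor \cite{DK} obtain orthogonal DHOs from
symplectic spreads of $V(2n,2)$. In suitable coordinates, all but one of
the members of such a spread are graphs of symmetric bilinear forms. Each
of these forms becomes alternating when a unique symmetric form of rank at
most $1$ is added to it. The graphs of the new forms make up a DHO, called
a \emph{shadow} of the spread. The purpose of this note is to give a
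simpler proof of the main enumeration result of that paper
\cite[Theorem~1.2]{DK}. Let $\rho(n)$ be the number of prime factors of
$n$, counted with multiplicity.

\begin{theorem}\label{Main}
If $n$ is odd and composite, then the orthogonal {\rm DHO}s in $V^+(2n,2)$
that are shadows of symplectic semifield spreads fall into more than
$2^{n(\rho(n)-2)}/n$ equivalence classes.
\end{theorem}

The bound in \cite{DK} has $n^2$ in the denominator. Both bounds outgrow
every polynomial in $2^n$ as $n$ runs through the powers of $3$.

The proof in \cite{DK} has two parts. The first shows that equivalent
shadows come from semifields that are isotopic up to a ``twist''. The
second is quoted: it is the count of non-isomorphic semifield planes due to
Kantor and Williams \cite[Theorem~4.15]{KW}, supplemented by further work
of Kantor and by \cite{LMPT}. Most of the difficulty lies in the quoted
part.

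We avoid planes and isotopy altogether. The first part really provides an
\emph{isomorphism} between two algebras satisfying $x\circ x=x$
(Proposition~\ref{Twist}). For the algebras at hand, a three-term relation
among the coefficients of such an isomorphism shows at once that it is a
monomial (Lemma~\ref{Monomial}). This lemma replaces all of the quoted
results. It also decides exactly which of the shadows are equivalent
(Theorem~\ref{Iso}).

The examples are not new. The spreads are those of \cite{KW}, and the
algebras are isotopes of Kantor's commutative presemifields \cite{Ka},
which generalize those of Knuth \cite{Kn}. Section~\ref{Shadows} is a
condensed reworking of ideas in \cite{DK}. In particular, the comparison of
ranks in Proposition~\ref{Twist} is adapted from
\cite[Proposition~4.5]{DK}. What is new is the proof of
Lemma~\ref{Monomial} and the direct route through it. No result from any
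of these papers is assumed.

\section{Shadows and twists}\label{Shadows}

Let $U$ be an $\FFF_2$-space of odd dimension $n\ge7$, with dual $U^*$. Put
$$
V=U\oplus U^*,\qquad Q(x,f)=f(x),\qquad Y=0\oplus U^*,
$$
so that $(V,Q)$ is a space $V^+(2n,2)$. The \emph{graph} of a bilinear form
$L$ on $U$ is $V(L)=\{(x,L(x,\cdot))\mid x\in U\}$. It is a complement to
$Y$, and it is totally singular if $L$ is alternating. For $a,b\in U^*$
let $a\otimes b$ be the form $(x,y)\mapsto a(x)b(y)$, and let
$a\wedge b=a\otimes b+b\otimes a$.

\begin{definition}
An \emph{idempotent product} on $U$ is a bilinear map
$\circ\colon U\times U\to U$ without zero divisors such that $x\circ x=x$
for all $x$. (Expanding $(x+y)\circ(x+y)$ shows that it is commutative.)
For $a\in U^*$ put
$$
C_a(x,y)=a(x\circ y),\qquad B_a=C_a+a\otimes a,
$$
and let $\DD(\circ)=\{V(B_a)\mid a\in U^*\}$.
\end{definition}

The forms $C_a$ are symmetric, depend additively on $a$, and are
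nondegenerate for $a\ne0$. Thus their graphs, together with $Y$, form a
symplectic semifield spread. Since $B_a(x,x)=a(x)+a(x)^2=0$, the set
$\DD(\circ)$ is a shadow of this spread in the sense of
\cite[Definition~3.20]{DK}.

\begin{lemma}\label{DHO}
$\DD(\circ)$ is an orthogonal {\rm DHO}. The nonzero vectors in its
members are precisely the singular vectors outside $Y$.
\end{lemma}

\begin{proof}
Let $a\ne b$ and $H=\ker(a+b)$. On the hyperplane $H$ the alternating form
$B_a+B_b$ agrees with $C_{a+b}$, which is nondegenerate on $U$. Hence its
restriction to $H$ has a radical of dimension at most $1$. As $\dim H$ is
even, this restriction is nondegenerate. The radical of $B_a+B_b$ on $U$
therefore meets $H$ trivially, and it is nonzero because $n$ is odd. So
$V(B_a)\cap V(B_b)$ contains a unique nonzero vector $(x,f)$, and
$a(x)\ne b(x)$. Since $\FFF_2$ has only two elements, this vector lies in
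no third member.

We have found $\binom{2^n}{2}=(2^n-1)2^{n-1}$ singular vectors outside
$Y$, which is all of them. They clearly span $V$.
\end{proof}

As in \cite{DK}, a \emph{twist} of $\circ$ is a multiplication
$(x,y)\mapsto x\circ y+u(x)y+u(y)x$ with $u\in U^*$. It has the effect of
replacing $B_a$ by
\begin{equation}\label{Translate}
B_a+a\wedge u=B_{a+u}+B_u .
\end{equation}

\begin{proposition}\label{Twist}
Let $\circ$ and $\circ'$ be idempotent products on $U$. Then $\DD(\circ)$
and $\DD(\circ')$ are equivalent if and only if $\circ'$ is isomorphic to a
twist of $\circ$.
\end{proposition}

\begin{proof}
Transporting a product by $g\in{\rm GL}(U)$ moves its DHO by the isometry
$(x,f)\mapsto(gx,fg^{-1})$. By \eqref{Translate}, a twist moves it by
$(x,f)\mapsto(x,f+B_u(x,\cdot))$. This proves the ``if'' part.

Conversely, let $\Phi\in{\rm GL}(V)$ send $\DD(\circ')$ to $\DD(\circ)$. By
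Lemma~\ref{DHO}, the quadratic form $v\mapsto Q(v)+Q(\Phi v)$ vanishes
outside $Y\cup\Phi^{-1}Y$, a set of size less than $2^{n+1}<|V|/4$. But a
nonzero quadratic form is nonzero on at least a quarter of $V$. (If it is
not linear, choose $v,w$ on which its polarization is $1$. Its values on
each coset of $\langle v,w\rangle$ then have sum $1$.) Hence $\Phi$
preserves $Q$, and so fixes $Y$ by Lemma~\ref{DHO}.

After replacing $\circ'$ by an isomorphic product we may assume that $\Phi$
is trivial on $V/Y$. As an isometry it is then trivial on $Y$, so that
$\Phi(x,f)=(x,f+R(x,\cdot))$ for a bilinear form $R$. If $B'_a$ denotes the
forms belonging to $\circ'$, this means that
\begin{equation}\label{Perm}
B'_a+R=B_{\pi(a)}\qquad(a\in U^*)
\end{equation}
for a permutation $\pi$ of $U^*$. Adding the instances $0,a,b,a+b$ of
\eqref{Perm} gives
\begin{equation}\label{Four}
a\wedge b=C_s+\sum_{t}\pi(t)\otimes\pi(t),\qquad s=\sum_t\pi(t),
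\end{equation}
where $t$ runs through the list $0,a,b,a+b$. Thus $C_s$ has rank at most
$6<n$, and $s=0$. It follows that $\pi(a)=\bar a+u$, where $u=\pi(0)$ and
$a\mapsto\bar a$ is linear and bijective. Now \eqref{Four} reads
$a\wedge b=\bar a\wedge\bar b$. For independent $a,b$ the functionals
$(a\wedge b)(x,\cdot)$ fill out $\langle a,b\rangle$. So $a\mapsto\bar a$
fixes every $2$-space of $U^*$, and hence is the identity. By \eqref{Perm},
$R=B_u$ and $B'_a=B_{a+u}+B_u$ for all $a$. By \eqref{Translate}, $\circ'$
is a twist of $\circ$.
\end{proof}

\section{Proof of Theorem~\ref{Main}}

From now on $U$ is the field $F=\FFF_{2^n}$, with $n$ odd and composite.

\begin{notation}
Fix subfields
$\FFF_2=F_0\subsetneq F_1\subsetneq\cdots\subsetneq F_m\subsetneq F_{m+1}=F$.
Let $|F_k|=2^{d_k}$, and let $T_k\colon F\to F_k$ be the trace map. For
$c=(c_0,\dots,c_m)\in F^{m+1}$ define
$$
\lambda_c(x)=\sum_{k=0}^mT_k(c_kx),\qquad
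x\circ_cy=\sqrt{xy}+\lambda_c(x)y+\lambda_c(y)x .
$$
\end{notation}

Every element of $U^*$ has the form $x\mapsto T_0(ux)$ with $u\in F$.
Hence \emph{the twists of $\circ_c$ are exactly the multiplications
obtained by changing $c_0$.}

\begin{lemma}
$\circ_c$ is an idempotent product.
\end{lemma}

\begin{proof}
We only need to exclude zero divisors. Suppose that $x\circ_cy=0$ with
$xy\ne0$. Let $z=y/x$, and let $k$ be least with $z\in F_k$. For $j\ge k$
we have $T_j(c_jx)y+T_j(c_jy)x=0$. Dividing by $x$, we obtain
$$
\sqrt z=z\sum_{j<k}T_j(c_jx)+\sum_{j<k}T_j(c_jy).
$$
As $z\ne0$, this forces $k>0$ and shows that $\sqrt z$ has degree at most
$2$ over $F_{k-1}$. Since $n$ is odd, $z\in F_{k-1}$, a contradiction.
\end{proof}

Write $\DD_c=\DD(\circ_c)$. When $c_0=0$ and the other $c_k$ are nonzero,
the trace form identifies $\DD_c$ with the DHO in \cite[Example~4.3]{DK}.
The next lemma is the key step.

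\begin{lemma}\label{Monomial}
Every isomorphism $g\colon(F,+,\circ_c)\to(F,+,\circ_{c'})$ has the form
$g(x)=\alpha x^\sigma$ with $0\ne\alpha\in F$ and
$\sigma\in{\rm Aut}(F)$.
\end{lemma}

\begin{proof}
Write $x_i=x^{2^i}$, with $i\in\ZZZ/n\ZZZ$. Each additive map $F\to F$ is a
unique $F$-linear combination of the $x_i$, and each biadditive map
$F\times F\to F$ is a unique $F$-linear combination of the $x_iy_j$. Let
$$
g(x)=\sum_ig_ix_i,\qquad \sqrt{g(x)}=\sum_ih_ix_i,\qquad
\lambda_{c'}(g(x))=\sum_i\mu_ix_i ,
$$
so that $g_{i+1}=h_i^2$. For $e\in\ZZZ/n\ZZZ$ let $s(e)$ be the sum of
those $c_k$ for which $d_k\mid e$. Expanding the traces gives
$\lambda_c(x)^{2^j}=\sum_is(i-j)^{2^i}x_i$.

By hypothesis,
$$
g(\sqrt{xy})+g\big(\lambda_c(x)y+\lambda_c(y)x\big)
=\sqrt{g(x)}\sqrt{g(y)}+\lambda_{c'}(g(x))g(y)+\lambda_{c'}(g(y))g(x).
$$
The first term involves only the monomials $x_iy_i$. Comparing the
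coefficients of $x_iy_j$, and using $s(-e)=s(e)$, we find that
\begin{equation}\label{Pair}
h_ih_j=g_j\big(\mu_i+s(i-j)^{2^i}\big)+g_i\big(\mu_j+s(i-j)^{2^j}\big)
\qquad(i\ne j).
\end{equation}

Let $e\ne0$. Since every $d_k$ is odd, $s(2e)=s(e)$. So for any two of the
three distinct indices $i-e,\ i,\ i+e$, say $j$ and $l$, equation
\eqref{Pair} reads $h_jh_l=g_l\nu_j+g_j\nu_l$ with
$\nu_j=\mu_j+s(e)^{2^j}$. Multiply each of these three equations by the
coefficient of $g$ at the remaining index, and add. The right sides cancel,
leaving a relation that involves neither $c$ nor $c'$:
\begin{equation}\label{Triple}
g_{i-e}h_ih_{i+e}+g_ih_{i-e}h_{i+e}+g_{i+e}h_{i-e}h_i=0\qquad(e\ne0).
\end{equation}

Suppose that $h_{i-1}h_i\ne0$ for some $i$. For $e=1$ the last term of
\eqref{Triple} is $h_{i-1}h_i^3\ne0$, so $h_{i+1}\ne0$. By induction all
$h_j$, and hence all $g_j$, are nonzero. With $t_j=g_j/h_j\ne0$,
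\eqref{Triple} becomes
$$
t_{i-e}+t_i+t_{i+e}=0\qquad\mbox{for all $i$ and all $e\ne0$.}
$$
Taking $e=1$ shows that $t_{j+3}=t_j$ for all $j$. Taking $e=3$ then gives
$3t_0=0$, a contradiction.

Thus $h_i\ne0$ implies $g_i=h_{i-1}^2=0$. By \eqref{Pair}, no two of the
$h_i$ can be nonzero. Hence $g$ is a monomial.
\end{proof}

\begin{theorem}\label{Iso}
$\DD_c$ and $\DD_{c'}$ are equivalent if and only if there are
$0\ne\alpha\in F$ and $\sigma\in{\rm Aut}(F)$ such that
$c_k^\sigma=\alpha c'_k$ for $1\le k\le m$.
\end{theorem}

\begin{proof}
By Proposition~\ref{Twist} and Lemma~\ref{Monomial}, the DHOs are
equivalent if and only if, after a change of $c_0$, some map
$g(x)=\alpha x^\sigma$ is an isomorphism from $\circ_c$ to $\circ_{c'}$.
Such a map satisfies $g(\sqrt{xy})=\sqrt{g(x)g(y)}$. So it is an
isomorphism if and only if $\delta(x)g(y)=\delta(y)g(x)$ for all $x,y$,
where
$$
\delta(x)=\lambda_c(x)^\sigma+\lambda_{c'}(g(x))
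=\sum_{k=0}^mT_k\big((c_k^\sigma+\alpha c'_k)x^\sigma\big).
$$
This says that $\delta$ is a constant multiple of the bijection $g$. As
$\delta(F)\subseteq F_m\ne F$, it holds if and only if $\delta=0$. Finally,
$\delta=0$ if and only if $c_k^\sigma=\alpha c'_k$ for all $k\ge0$:
otherwise the last nonzero summand maps $F$ onto its field $F_k$, while
the earlier ones take their values in a proper subspace of $F_k$. The
condition for $k=0$ can always be met by the choice of $c_0$.
\end{proof}

\noindent{\sc Proof of Theorem~\ref{Main}.}
Choose the chain of subfields with $m=\rho(n)-1$. Each $\DD_c$ is an
orthogonal DHO and a shadow of a symplectic semifield spread. By
Theorem~\ref{Iso}, the equivalence classes of these DHOs correspond to the
orbits on $F^m$ of the group $\Gamma{\rm L}(1,2^n)$, which has order
$n(2^n-1)$. Their number is therefore at least
$$
\frac{2^{nm}}{n(2^n-1)}>\frac{2^{n(\rho(n)-2)}}{n}.\eqno{\Box}
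$$

\section{Concluding remarks}

(a) The starting point of \cite{DK} is the projection of an orthogonal
spread ${\bf O}$ of $V^+(2n+2,2)$ from a point $P=\langle w\rangle$ of a
member $Z\in{\bf O}$. It consists of the images in $P^\perp/P$ of the
spaces $X\cap P^\perp$, $X\in{\bf O}-\{Z\}$, and it is an orthogonal DHO
whose members are complements to $Z/P$ \cite[Theorem~1.1]{DK}. We did not
need this, but the argument given there can be put briefly. The images
meet $Z/P$ trivially because $X\cap Z=0$. A singular vector of $P^\perp/P$
outside $Z/P$ has two preimages $x$ and $x+w$. They lie in different
members of ${\bf O}-\{Z\}$, so the vector lies in exactly two images.
Conversely, for distinct $X_1,X_2\in{\bf O}-\{Z\}$ we can write
$w=x_1+x_2$ uniquely with $x_i\in X_i$, and $x_i\in P^\perp$ because all
three vectors are singular. So the two images meet in exactly one point.

\medskip

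(b) All of the DHOs counted above are such projections, as is shown for
every shadow in \cite[Section~3]{DK}. In our notation, consider the
alternating forms
$$
K_a\big((\xi,x),(\eta,y)\big)=B_a(x,y)+\xi a(y)+\eta a(x)
$$
on $W=\FFF_2\oplus U$. Let $a\ne b$, and let $(\xi,x)$ lie in the radical
of $K_a+K_b$. Pairing with $(1,0)$ gives $x\in H=\ker(a+b)$. Pairing with
$0\oplus H$ gives $x=0$, by the proof of Lemma~\ref{DHO}, and then $\xi=0$.
Hence the graphs of the $K_a$, together with $0\oplus W^*$, form an
orthogonal spread of $W\oplus W^*$. Its projection from the point spanned
by the functional $(\xi,x)\mapsto\xi$ is $\DD(\circ)$.

\medskip

(c) A separate result, \cite[Theorem~1.3]{DK}, counts a smaller family of
DHOs that admit a cyclic group of order $2^n-1$. The spread-sets used there
are not additively closed, and that family is not treated here.

\begin{thebibliography}{LMPT}

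\bibitem[DK]{DK} U. Dempwolff and W. M. Kantor, Orthogonal dual hyperovals,
symplectic spreads and orthogonal spreads. J. Algebraic Combin. 41 (2015),
83--108. Numbering follows arXiv:1303.4073.

\bibitem[Ka]{Ka} W. M. Kantor, Commutative semifields and symplectic
spreads. J. Algebra 270 (2003), 96--114.

\bibitem[KW]{KW} W. M. Kantor and M. E. Williams, Symplectic semifield
planes and $\ZZZ_4$-linear codes. Trans. Amer. Math. Soc. 356 (2004),
895--938.

\bibitem[Kn]{Kn} D. E. Knuth, A class of projective planes. Trans. Amer.
Math. Soc. 115 (1965), 541--549.

\bibitem[LMPT]{LMPT} G. Lunardon, G. Marino, O. Polverino and R. Trombetti,
A remark on symplectic semifield planes and $\ZZZ_4$-linear codes. Des.
Codes Cryptogr. 69 (2013), 143--149.

\bibitem[Yo]{Yo} S. Yoshiara, Dimensional dual arcs: a survey. In: Finite
Geometries, Groups, and Computation, de Gruyter, Berlin, 2006, 247--266.

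\end{thebibliography}

\end{document}
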